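\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vskip 3mm\noindent\textbf{#1}}

\begin{document}

\title[A Short Proof of Well-Posedness for NLS on the Half-Plane]{A Short Proof of Well-Posedness for the Nonlinear Schr\"odinger Equation on the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2D nonlinear Schr\"odinger equation, initial-boundary value problem, well-posedness, sine transform, sharp time cutoff.}
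\subjclass[2020]{35Q55, 35G16, 35G31}

\begin{abstract}
Himonas and Mantzavinos proved that the nonlinear Schr\"odinger (NLS) equation on the half-plane is locally well-posed for initial data in $H^s$, $1<s\leqslant\frac32$, and Dirichlet data in a space of Bourgain type. We give a short, self-contained proof of their theorem, including the endpoint $s=\frac32$, the lifespan and the Lipschitz dependence. The forced linear problem is solved in one step by the sine transform, and an integration by parts reduces its analysis to a single inequality for functions of time. Neither the unified transform, nor the Laplace transform, nor any smoothing estimate for the initial value problem is required.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $\Omega=\R\times\R^+$, where $\R^+=(0,\infty)$, and let $0<T<1$ and $p\in\{3,5,7,\ldots\}$. This note concerns the initial-boundary value problem (IBVP) for the nonlinear Schr\"odinger (NLS) equation
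\begin{subequations}\label{nls}
\begin{alignat}{2}
&iu_t+\Delta u\pm|u|^{p-1}u=0,\qquad &&(x_1,x_2,t)\in\Omega\times(0,T),\\
&u(x_1,x_2,0)=u_0(x_1,x_2), &&(x_1,x_2)\in\Omega,\\
&u(x_1,0,t)=g_0(x_1,t), &&(x_1,t)\in\R\times[0,T].
\end{alignat}
\end{subequations}
Our purpose is to give an elementary proof of the well-posedness theorem of Himonas and Mantzavinos \cite{hm}.

On the half-line, NLS with nonzero boundary data was treated by Holmer \cite{h} with the boundary forcing method of Colliander and Kenig \cite{ck}, by Bona, Sun and Zhang \cite{bsz} and Erdo\u gan and Tzirakis \cite{et} with the Laplace transform, and by Fokas, Himonas and Mantzavinos \cite{fhm} with the unified transform. In higher dimensions, besides \cite{hm}, there are the works of Ran, Sun and Zhang \cite{rsz}, Audiard \cite{a}, Himonas and Yan \cite{hy} and, most recently, Fan, Li and Liu \cite{fll}. These four papers also cover rougher data, by means of Strichartz or Bourgain space estimates that we do not pursue here.

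The proofs in \cite{rsz,hm,hy,fll} follow a common plan. The initial datum and the forcing are extended across the boundary, and two initial value problems are solved. The traces of their solutions are shown to lie in the boundary data space, which takes smoothing estimates in the spirit of \cite{kpv} for both the free evolution and the Duhamel term. The boundary value is then corrected by solving a third problem, whose solution has an oscillating and an evanescent part that are estimated separately. The proof below needs none of these steps.

We first fix the function spaces. The Sobolev norm on an open set, in particular on $(0,T)$, is the restriction norm, that is, the infimum of the norms of all extensions. We write $\jb{k}=(1+k^2)^{1/2}$ and $\widehat\phi(k)=\int_\R e^{-ikx}\phi(x)\,dx$; for functions of several variables the hat acts on $x_1$ only. Set
\[
m=\frac{2s+1}{4},\qquad h_k(t)=e^{ik^2t}\,\widehat g_0(k,t).
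\]
The boundary data space $B_T^s$ of \cite{hm} consists of those $g_0\in L^2(\R\times(0,T))$ for which
\begin{equation}\label{bst}
\no{g_0}_{B_T^s}=\Big(\int_\R\no{h_k}_{H^m(0,T)}^2dk\Big)^{\frac12}
+\Big(\int_\R\jb{k}^{2s}\no{h_k}_{H^{1/4}(0,T)}^2dk\Big)^{\frac12}<\infty .
\end{equation}
For $s>1$ we have $m>\frac12$, so $B_T^s\subset C([0,T];L^2(\R))$ and we may impose the compatibility condition
\begin{equation}\label{comp}
u_0(\cdot,0)=g_0(\cdot,0).
\end{equation}
A solution is required to satisfy the equation in the sense of distributions and the boundary condition, at every time, in the sense of traces. We put $\no{(u_0,g_0)}_D=\no{u_0}_{H^s(\Omega)}+\no{g_0}_{B_T^s}$. The following is Theorem 1.1 of \cite{hm}.

\begin{theorem}[Well-posedness on the half-plane]\label{main}
Let $1<s\leqslant\frac32$. There are constants $c_s>0$, depending only on $s$, and $c_{s,p}>0$, depending only on $s$ and $p$, with the following property. If $u_0\in H^s(\Omega)$ and $g_0\in B_T^s$ satisfy \eqref{comp}, and
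\[
T^*=\min\Big\{T,\ c_{s,p}\no{(u_0,g_0)}_D^{-2(p-1)}\Big\},
\]
then IBVP \eqref{nls} has exactly one solution $u\in C([0,T^*];H^s(\Omega))$. It satisfies
\begin{equation}\label{size}
\sup_{t\in[0,T^*]}\no{u(t)}_{H^s(\Omega)}\leqslant 2c_s\no{(u_0,g_0)}_D
\end{equation}
and is a locally Lipschitz function of $(u_0,g_0)$.
\end{theorem}

Since $H^s(\Omega)$ is an algebra, the difficulty lies entirely in the forced linear IBVP
\begin{equation}\label{lin}
iu_t+\Delta u=f\ \text{ in }\Omega\times(0,T),\qquad u|_{t=0}=u_0,\qquad u|_{x_2=0}=g_0 .
\end{equation}
We treat it with the sine and cosine transforms in the normal variable $y=x_2$,
\[
\cS v(\xi)=\int_0^\infty v(y)\sin(\xi y)\,dy,\qquad
\cC v(\xi)=\int_0^\infty v(y)\cos(\xi y)\,dy,\qquad \xi>0,
\]
each of which is $\sqrt{\pi/2}$ times a unitary operator on $L^2(\R^+)$. Formally, \eqref{lin} is solved by
\begin{equation}\label{formula}
\cS\widehat u(k,\xi,t)=e^{-i(k^2+\xi^2)t}\,\cS\widehat u_0(k,\xi)
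+i\int_0^te^{-i(k^2+\xi^2)(t-t')}\big[\xi\,\widehat g_0(k,t')-\cS\widehat f(k,\xi,t')\big]dt'.
\end{equation}

\begin{theorem}[The forced linear problem]\label{linear}
Let $1<s\leqslant\frac32$, let $u_0\in H^s(\Omega)$ and $g_0\in B_T^s$ satisfy \eqref{comp}, and let $f\in L^2(0,T;H^s(\Omega))$. Then \eqref{formula} defines the unique solution $u=U[u_0,g_0;f]$ of \eqref{lin} in $C([0,T];H^s(\Omega))$, and
\begin{equation}\label{linest}
\sup_{t\in[0,T]}\no{u(t)}_{H^s(\Omega)}\leqslant c_s\Big(\no{(u_0,g_0)}_D+\no{f}_{L^2(0,T;H^s(\Omega))}\Big),
\end{equation}
where $c_s$ depends only on $s$.
\end{theorem}

At first sight the sine transform is unsuited to this range of $s$. If $v(0)\neq0$, the odd extension of $v$ has a jump, and $\cS v$ decays only like $1/\xi$. However, this slow decay is described exactly by the identity
\begin{equation}\label{key}
\xi\,\cS v(\xi)-v(0)=\cC v'(\xi),\qquad v\in H^1(\R^+),
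\end{equation}
which is an integration by parts. We therefore multiply \eqref{formula} by $\xi$, subtract the prescribed boundary value, and estimate the difference. This one estimate gives both the $H^s$ bound and the boundary condition. The only boundary trace that we have to estimate is that of $f$ itself, and only in $L^2$ with respect to time.

The individual tools are known. The sine transform representation is classical, and it underlies, for instance, the work of Esquivel, Hayashi and Kaikina \cite{ehk} on the half-line; sine series are used on a bounded interval in \cite{bsz}. The integral studied in Section~\ref{s-bdry} is the Duhamel term of a point source. Estimating it by the substitution $\tau=\xi^2$ and a sharp time cutoff is familiar from the boundary forcing method \cite{ck,h} and from the theory of point interactions \cite{at,cfnt}. Our contribution is the observation that, through \eqref{key}, this estimate alone controls the whole of problem \eqref{lin}.

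Apart from the usual embedding, trace and algebra properties of Sobolev spaces, we use two standard descriptions of the $H^s$-norm for $1\leqslant s\leqslant2$, whose proofs are recalled in the appendix:
\begin{align}
\no{v}_{H^s(\R^+)}&\simeq\no{v}_{L^2(\R^+)}+\no{\jb{\xi}^{s-1}\cC v'}_{L^2(\R^+)},&& v\in H^1(\R^+),\label{norm1}\\
\no{u}_{H^s(\Omega)}^2&\simeq\int_\R\Big(\no{\widehat u(k,\cdot)}_{H^s(\R^+)}^2+\jb{k}^{2s}\no{\widehat u(k,\cdot)}_{L^2(\R^+)}^2\Big)dk,&& u\in L^2(\Omega).\label{norm2}
\end{align}
In each case one side is finite exactly when the other is. From now on $1<s\leqslant\frac32$, and the constants implicit in $\lesssim$ and $\simeq$ depend only on the Sobolev exponents, never on $T$.

\head{Structure of the paper.}
Section~\ref{s-bdry} contains the estimate for functions of time. Theorem~\ref{linear} is deduced from it in Section~\ref{s-lin}, and Theorem~\ref{main} follows in Section~\ref{s-nls} by the usual contraction argument.

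\section{The Boundary Integral}\label{s-bdry}

Let $L^2_r=L^2(\R^+,\jb{\xi}^{2r}d\xi)$ and $Y^r=C([0,T];L^2_r)$. For a function $h$ of time define
\[
Kh(\xi,t)=\int_0^te^{-i\xi^2(t-t')}h(t')\,dt'
\]
and, if $h$ is continuous,
\[
Lh(\xi,t)=i\xi^2Kh(\xi,t)-h(t)+e^{-i\xi^2t}h(0).
\]
When $h$ is smooth, an integration by parts gives $Lh=-Kh'$.

\begin{theorem}[Boundary integral estimates]\label{bdry}
We have
\begin{equation}\label{three}
\no{Kh}_{Y^1}\lesssim\no{h}_{H^{1/4}(0,T)},\qquad
\no{Kh}_{Y^{1/2}}\lesssim\no{h}_{L^2(0,T)},\qquad
\no{Lh}_{Y^{s-1}}\lesssim\no{h}_{H^m(0,T)} .
\end{equation}
\end{theorem}

The proof uses the classical fact that sharp cutoffs are bounded on $H^\sigma(\R)$ for $|\sigma|<\frac12$; see \cite{s} or \cite[Chapter 1, \S11]{lm}. This fact is also among the ingredients of \cite{hm}.

\begin{lemma}[Sharp cutoffs]\label{cut}
If $|\sigma|<\frac12$, $\phi\in C_c^\infty(\R)$ and $t\geqslant0$, then
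$\|\chi_{(0,t)}\phi\|_{H^\sigma(\R)}\leqslant\frac{2}{\cos\pi\sigma}\no{\phi}_{H^\sigma(\R)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{bdry}]
All three bounds come from the inequality
\begin{equation}\label{one}
\no{K\phi}_{Y^r}\lesssim\no{\phi}_{H^\sigma(\R)},\qquad \sigma=\frac{2r-1}{4},\quad 0\leqslant r\leqslant1,\quad\phi\in C_c^\infty(\R).
\end{equation}
To prove it, note that $K\phi=O(\jb{\xi}^{-2})$ uniformly in $t$, so $K\phi\in Y^r$ by dominated convergence. Fix $t\in[0,T]$ and let $\psi=\chi_{(0,t)}\phi$. Then $|K\phi(\xi,t)|=|\widehat\psi(-\xi^2)|$, and the substitution $\tau=\xi^2$ gives
\[
\int_1^\infty\jb{\xi}^{2r}|K\phi(\xi,t)|^2d\xi\lesssim\int_1^\infty\tau^{r-\frac12}|\widehat\psi(-\tau)|^2d\tau\lesssim\no{\psi}_{H^\sigma}^2 .
\]
For $\xi\leqslant1$, with a fixed $\theta\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, we have
\[
|K\phi(\xi,t)|=\Big|\int_\R\psi(t')\,\theta(t')e^{i\xi^2t'}dt'\Big|
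\lesssim\no{\psi}_{H^\sigma}\big\|\theta e^{i\xi^2(\cdot)}\big\|_{H^1}\lesssim\no{\psi}_{H^\sigma}.
\]
Since $|\sigma|\leqslant\frac14$, Lemma~\ref{cut} yields \eqref{one}.

Now let $\phi\in H^m(\R)$ be any extension of $h\in H^m(0,T)$, and choose $\phi_n\in C_c^\infty(\R)$ converging to $\phi$ in $H^m$. For $r=s-1$ we have $\sigma=m-1$. Hence \eqref{one} shows that $L\phi_n=-K\phi_n'$ is a Cauchy sequence in $Y^{s-1}$ whose limit has norm $\lesssim\no{\phi}_{H^m}$. This limit is $Lh$, because $\phi_n\to h$ uniformly on $[0,T]$ and so $L\phi_n\to Lh$ pointwise. Taking the infimum over $\phi$ gives the third bound in \eqref{three}. The first two follow in the same way from the cases $r=1$ and $r=\frac12$, since convergence of $\phi_n$ in $L^2$ implies pointwise convergence of $K\phi_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
We use the argument of Helson and Szeg\H o \cite{hs}. Write $\phi_\pm=\chi_{\R^\pm}\phi$. By translation invariance and the triangle inequality, it suffices to show that $\cos(\pi\sigma)\no{\phi_-}_{H^\sigma}\leqslant\no{\phi}_{H^\sigma}$.

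Let $\mu(\tau)=(1+i\tau)^{2\sigma}$, with the principal branch. For real $\tau$ we have $|\mu|=\jb{\tau}^{2\sigma}$ and $\operatorname{Re}\mu\geqslant\cos(\pi\sigma)|\mu|$. The functions $\mu(\tau)$, $\widehat{\phi_+}(\tau)$ and $\overline{\widehat{\phi_-}(\bar\tau)}$ are holomorphic in a neighborhood of the half-plane $\operatorname{Im}\tau\leqslant0$, and an integration by parts shows that the last two are $O(|\tau|^{-1})$ in that half-plane. As $2\sigma<1$, Cauchy's theorem gives $\int_\R\mu\,\widehat{\phi_+}\,\overline{\widehat{\phi_-}}\,d\tau=0$. Therefore
\[
\cos(\pi\sigma)\int_\R|\mu|\,|\widehat{\phi_-}|^2d\tau
\leqslant\operatorname{Re}\int_\R\mu\,|\widehat{\phi_-}|^2d\tau
=\operatorname{Re}\int_\R\mu\,\widehat\phi\;\overline{\widehat{\phi_-}}\,d\tau .
\]
The left side is finite, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{The Forced Linear IBVP: Proof of Theorem \ref{linear}}\label{s-lin}

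We begin with a converse of \eqref{key}. For a test function $\varphi\in C_c^\infty(\R^+)$, the transforms $\cS\varphi$ and $\cC\varphi$ decay rapidly, and integration by parts and Fourier inversion at $y=0$ give
\begin{equation}\label{test}
\cS\varphi'=-\xi\,\cC\varphi,\qquad\cS\varphi''=-\xi^2\cS\varphi,\qquad
\int_0^\infty\cC\varphi\,d\xi=\int_0^\infty\xi\,\cS\varphi\,d\xi=0 .
\end{equation}

\begin{lemma}[Regularity and boundary value from the sine transform]\label{read}
Let $v\in L^2(\R^+)$ and $b\in\mathbb C$. If $\xi\cS v-b\in L^2_{s-1}$, then $v\in H^s(\R^+)$, $v(0)=b$, and
\[
\no{v}_{H^s(\R^+)}\lesssim\no{v}_{L^2(\R^+)}+\no{\xi\cS v-b}_{L^2_{s-1}} .
\]
\end{lemma}

\begin{proof}
Define $w\in L^2(\R^+)$ by $\cC w=\xi\cS v-b$. For $\varphi\in C_c^\infty(\R^+)$, Parseval's identity and \eqref{test} give
\[
\int_0^\infty v\varphi'\,dy=-\frac2\pi\int_0^\infty(\cC w+b)\,\cC\varphi\,d\xi=-\int_0^\infty w\varphi\,dy .
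\]
Thus $v\in H^1(\R^+)$ and $v'=w$. Now \eqref{key} shows that $v(0)=b$, and \eqref{norm1} gives the estimate.
\end{proof}

\head{The problem on the half-line.}
In the next statement and its proof, all spatial norms are taken over $\R^+$.

\begin{theorem}[Half-line estimates]\label{half}
Let $v_0\in H^s$, $h\in H^m(0,T)$ and $F\in L^2(0,T;H^s)$, with $v_0(0)=h(0)$. Then the formula
\begin{equation}\label{v}
\cS v=e^{-i\xi^2t}\cS v_0+i\xi Kh-iK\cS F
\end{equation}
defines a solution $v\in C([0,T];H^s)$ of
\[
iv_t+v_{yy}=F,\qquad v|_{t=0}=v_0,\qquad v|_{y=0}=h,
\]
which satisfies
\begin{subequations}\label{both}
\begin{align}
\sup_{t\in[0,T]}\no{v(t)}_{L^2}&\lesssim\no{v_0}_{L^2}+\no{h}_{H^{1/4}(0,T)}+\no{F}_{L^2(0,T;L^2)},\label{low}\\
\sup_{t\in[0,T]}\no{v(t)}_{H^s}&\lesssim\no{v_0}_{H^s}+\no{h}_{H^m(0,T)}+\no{F}_{L^2(0,T;H^s)}.\label{high}
\end{align}
\end{subequations}
\end{theorem}

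\begin{proof}
Here $K$ acts on a function $G(\xi,t)$ for each fixed $\xi$. Multiplication by $e^{-i\xi^2t}$ is a strongly continuous unitary group on $L^2_r$, and $T<1$, so
\begin{equation}\label{mink}
\no{KG}_{Y^r}\leqslant\no{G}_{L^1(0,T;L^2_r)}\leqslant\no{G}_{L^2(0,T;L^2_r)} .
\end{equation}
This bound with $r=0$, together with the first bound in \eqref{three}, shows that $v\in C([0,T];L^2)$ and that \eqref{low} holds. Clearly $v|_{t=0}=v_0$.

Next multiply \eqref{v} by $\xi$, apply \eqref{key} to $v_0$ and to $F(t')$, and subtract $h(t)$. Since $v_0(0)=h(0)$, the result is
\begin{equation}\label{heart}
\xi\,\cS v-h(t)=e^{-i\xi^2t}\,\cC v_0'-iK\cC F_y-iK\big(F|_{y=0}\big)+Lh .
\end{equation}
Each of the four terms belongs to $Y^{s-1}$, with norm controlled by the right side of \eqref{high}. For the first two, this follows from \eqref{norm1} and \eqref{mink}. For the third it follows from the second bound in \eqref{three}, because $s-1\leqslant\frac12$ and $|F(0,t)|\lesssim\no{F(t)}_{H^s}$. For the fourth it is the last bound in \eqref{three}. Lemma~\ref{read}, applied to $v(t)$ and to $v(t)-v(t')$, now gives the boundary condition, estimate \eqref{high} and continuity in $H^s$.

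Finally, for almost every $\xi$ the right side of \eqref{v} is absolutely continuous in $t$, and
\[
i\partial_t\cS v-\xi^2\cS v=\cS F-\xi h .
\]
Multiply by $\frac2\pi\cS\varphi$, where $\varphi\in C_c^\infty(\R^+)$, and integrate in $\xi$. By \eqref{test} the term containing $h$ drops out, and we obtain $i\frac{d}{dt}\int v\varphi\,dy+\int v\varphi''dy=\int F\varphi\,dy$. This is the equation in the sense of distributions.
\end{proof}

\head{Proof of Theorem \ref{linear}.}
\emph{Existence and the estimate.} By \eqref{bst}, \eqref{comp} and \eqref{norm2}, for almost every $k\in\R$ the data
\[
v_0=\widehat u_0(k,\cdot),\qquad h=h_k,\qquad F(t)=e^{ik^2t}\widehat f(k,\cdot,t)
\]
satisfy the hypotheses of Theorem~\ref{half}. Let $v_k$ be the corresponding solution. It is a bounded linear function of these data, so it depends measurably on $k$. Define $u$ by $\widehat u(k,\cdot,t)=e^{-ik^2t}v_k(t)$; this is formula \eqref{formula}. Put
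\[
M(k)=\sup_{t\in[0,T]}\Big(\no{v_k(t)}_{H^s(\R^+)}^2+\jb{k}^{2s}\no{v_k(t)}_{L^2(\R^+)}^2\Big).
\]
Add the square of \eqref{high} to $\jb{k}^{2s}$ times the square of \eqref{low} and integrate in $k$. The two norms of $h_k$ that appear are exactly those in \eqref{bst}, so \eqref{norm2} gives
\[
\sup_{t\in[0,T]}\no{u(t)}_{H^s(\Omega)}^2\lesssim\int_\R M(k)\,dk\lesssim\no{u_0}_{H^s(\Omega)}^2+\no{g_0}_{B_T^s}^2+\no{f}_{L^2(0,T;H^s(\Omega))}^2 .
\]
This is \eqref{linest}. Dominated convergence in \eqref{norm2}, with majorant $4M$, shows that $u\in C([0,T];H^s(\Omega))$. For almost every $k$ we have
\[
i\widehat u_t-k^2\widehat u+\widehat u_{x_2x_2}=\widehat f,\qquad\widehat u|_{t=0}=\widehat u_0,\qquad\widehat u|_{x_2=0}=\widehat g_0,
\]
so $u$ solves \eqref{lin}.

\emph{Uniqueness.} We prove a slightly stronger statement, for use in the next section:
\begin{equation}\label{uniq}
w\in C([0,T];H_0^1(\Omega)),\quad w(0)=0,\quad iw_t+\Delta w=q,\quad|q|\leqslant C|w|\qquad\Longrightarrow\qquad w=0 .
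\end{equation}
Indeed, $w_t=i\Delta w-iq\in L^\infty(0,T;H^{-1}(\Omega))$, so $\no{w(t)}_{L^2}^2$ is absolutely continuous and
\[
\frac{d}{dt}\no{w}_{L^2}^2=2\operatorname{Re}\Big(-i\no{\nabla w}_{L^2}^2-i\int_\Omega q\,\overline w\,dx\Big)\leqslant2C\no{w}_{L^2}^2 .
\]
Gronwall's inequality gives $w=0$. The difference of two solutions of \eqref{lin} is the case $q=0$. \qed

\begin{remark}
For fixed $T$, the restriction norms in \eqref{bst} are equivalent to the Slobodeckij norms on $(0,T)$. Both theorems therefore hold for the latter as well, with constants that also depend on $T$. In \eqref{linest} that dependence cannot be avoided. To see this, take $f=0$, $\widehat u_0=\chi_{(\lambda,\lambda+1)}(k)e^{-\lambda x_2}$ and $h_k(t)=\chi_{(\lambda,\lambda+1)}(k)$, with $\lambda$ large. Then $\no{u_0}_{H^s}\lesssim\lambda^{s-1/2}$, and the Slobodeckij version of \eqref{bst} is $\simeq\lambda^sT^{1/2}$. On the other hand, $i\xi K1(\xi,T)=(1-e^{-i\xi^2T})/\xi$ has $L^2$-norm $\simeq T^{1/4}$, so $\no{u(T)}_{H^s}\gtrsim\lambda^sT^{1/4}$ as $\lambda\to\infty$.
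\end{remark}

\section{Well-Posedness of NLS: Proof of Theorem \ref{main}}\label{s-nls}

Up to sign, $N(u)=\mp|u|^{p-1}u$ is a product of $p$ factors, each equal to $u$ or $\overline u$. By the algebra property there is $A=A(s,p)>0$ such that
\begin{equation}\label{alg}
\no{N(u)-N(w)}_{H^s(\Omega)}\leqslant AR^{p-1}\no{u-w}_{H^s(\Omega)}\quad\text{whenever }\no{u}_{H^s(\Omega)},\no{w}_{H^s(\Omega)}\leqslant R .
\end{equation}

\head{Existence and Lipschitz continuity.}
Let $c_s$ be the constant in \eqref{linest}. For $\rho>0$ set
\[
c_{s,p}=A^{-2}(2c_s)^{-2p},\qquad T_\rho=\min\big\{T,\ c_{s,p}\,\rho^{-2(p-1)}\big\},\qquad R=2c_s\rho,
\]
so that $c_sA\sqrt{T_\rho}\,R^{p-1}\leqslant\frac12$. Let $\mathcal B$ be the closed ball of radius $R$ about $0$ in $X=C([0,T_\rho];H^s(\Omega))$. For compatible data $d=(u_0,g_0)$ and $u\in\mathcal B$, put $\Phi_du=U[u_0,g_0;N(u)]$. We apply Theorem~\ref{linear} on $[0,T_\rho]$, noting that the norm \eqref{bst} does not increase when the time interval is shortened. By \eqref{linest} and \eqref{alg}, for any compatible data $d,\tilde d$,
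\begin{equation}\label{contr}
\no{\Phi_du-\Phi_{\tilde d}\,w}_X\leqslant c_s\|d-\tilde d\|_D+\tfrac12\no{u-w}_X,\qquad u,w\in\mathcal B .
\end{equation}

Suppose that $\no{d}_D\leqslant\rho$. The choice $\tilde d=0$, $w=0$ in \eqref{contr} shows that $\Phi_d$ maps $\mathcal B$ into itself, and the choice $\tilde d=d$ shows that it is a contraction. Its fixed point $u_d$ solves \eqref{nls} on $[0,T_\rho]$. Taking $\rho=\no{d}_D$ gives the lifespan $T^*$ and the bound \eqref{size}; if $d=0$, we take $u=0$ and $T^*=T$. If $\no{d}_D$ and $\|\tilde d\|_D$ are both at most $\rho$, then \eqref{contr} applied to the two fixed points gives
\[
\sup_{t\in[0,T_\rho]}\no{u_d(t)-u_{\tilde d}(t)}_{H^s(\Omega)}\leqslant2c_s\|d-\tilde d\|_D ,
\]
which is the local Lipschitz continuity.

\head{Uniqueness.}
Let $u,\tilde u\in C([0,T^*];H^s(\Omega))$ be solutions, of any size, with the same data. They are bounded because $s>1$, so $|N(u)-N(\tilde u)|\leqslant C|u-\tilde u|$. Hence \eqref{uniq}, applied on $[0,T^*]$, gives $u=\tilde u$. \qed

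\section*{Appendix: The Norm Equivalences \eqref{norm1} and \eqref{norm2}}

Extend a function on $\R^+$ to $y<0$ in the three ways
\[
E_0v(y)=v(-y),\qquad E_1v(y)=-3v(-y)+4v(-2y),\qquad E_2v(y)=3v(-y)-2v(-2y).
\]
All three match the value of $v$ at $0$, and $(E_2v)'=E_1v'$ for $v\in H^1(\R^+)$. By inspection for integer $r$ and interpolation in between, $E_0$ and $E_1$ are bounded from $H^r(\R^+)$ to $H^r(\R)$ for $0\leqslant r\leqslant1$, and $E_2$ is bounded for $0\leqslant r\leqslant2$. Thus, for $1\leqslant s\leqslant2$,
\[
\no{v}_{H^s(\R^+)}\simeq\no{E_2v}_{H^s(\R)}\simeq\no{v}_{L^2(\R^+)}+\no{E_1v'}_{H^{s-1}(\R)}\simeq\no{v}_{L^2(\R^+)}+\no{E_0v'}_{H^{s-1}(\R)} .
\]
This is \eqref{norm1}, since $\widehat{E_0v'}(\xi)=2\,\cC v'(|\xi|)$.

On the whole plane, \eqref{norm2} is the equivalence $(1+k^2+\xi^2)^s\simeq\jb{\xi}^{2s}+\jb{k}^{2s}$. Applying it to an arbitrary extension of $u$ gives $\gtrsim$ in \eqref{norm2}. Applying it to $E_2u$, with $E_2$ acting on $x_2$, gives $\lesssim$.

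\end{document}
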